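\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Step}[2]{\par\medskip\noindent\textsc{Step #1}: \emph{#2}\par\smallskip}
\newcommand{\Case}[2]{\par\medskip\noindent\textsc{Case #1}: \emph{#2}\par\smallskip}

\title{All apex obstructions\\ with minimum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{apex obstruction} is minor-minimal among the graphs that cannot be made planar by deleting one vertex. The apex obstructions with connectivity at most two are known, and none has connectivity greater than five. This paper determines those with connectivity five: they are $K_6$ and the J{\o}rgensen graph. More strongly, every other non-apex graph with minimum degree at least five has an edge whose deletion leaves a non-apex graph. Hence every other apex obstruction has a vertex of degree three or four.
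\end{abstract}

\section{Introduction}

A graph is \emph{apex} if it can be made planar by deleting at most one vertex. Minors of apex graphs are apex, so by the graph minor theorem \cite{RS} there are only finitely many minor-minimal non-apex graphs. These are the \emph{apex obstructions}. Several hundred are known, and finding all of them is an old open problem.

One approach sorts the obstructions by connectivity. Lipton et al.\ \cite{Lipton} showed that three are disconnected, that none has connectivity one, and that none has connectivity greater than five. Their proof of the last fact shows that the minimum degree is at most five. Jobson and K\'ezdy \cite{JK} determined the $133$ obstructions with connectivity two and left the higher connectivities open.

A second approach sorts the obstructions by size. Barsotti and Mattman \cite{BM} proved that those with at most $17$ edges are the seven graphs of the Petersen family. Extending a computation of Pierce \cite{Pierce}, Pavelescu, Pavelescu and Potter \cite{PPP} recently listed the $177$ obstructions with at most $12$ vertices and the $286$ with at most $26$ edges. To our knowledge, none of the connectivities three, four and five had been settled.

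Here we settle connectivity five. Let $J$ be obtained from the triangular prism by adding two non-adjacent vertices, each adjacent to all six vertices of the prism. This is the \emph{J{\o}rgensen graph} \cite{Jorgensen}; see also \cite{NPP}. We prove that $K_6$ and $J$ are the only $5$-connected apex obstructions. The main result, Theorem~\ref{main}, is stronger in two ways. It assumes only minimum degree at least five, with no condition on connectivity, and it assumes minimality only under edge deletion. Thus the bound of Lipton et al.\ on the minimum degree drops from five to four, with exactly two exceptions. It cannot drop further, as $K_{1,3,3}$ shows. The proof uses no computer. We do not classify the obstructions with connectivity three or four.

Several ideas come from earlier work. Recording which side of a cut contains the Kuratowski subgraphs, and closing cases with Petersen-family minors, both follow Jobson and K\'ezdy \cite{JK}. Lemma~\ref{fanexists} refines the degree count of Lipton et al.\ by means of Lebesgue's form of Euler's formula. Treating $K_4$ subgraphs first, and then edges in two triangles, resembles the plan of Robertson, Seymour and Thomas \cite{RST} for graphs with no $K_6$ minor.

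Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:simple} collects elementary lemmas. Section~\ref{sec:two} states the main theorem and divides its proof into three parts. Section~\ref{sec:cuts} excludes cuts with at most four vertices, Section~\ref{sec:K4} treats graphs containing $K_4$, and Section~\ref{sec:noK4} treats the rest. Section~\ref{sec:top} interprets the result in terms of subdivisions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We identify a vertex set with the subgraph it induces, and a face with its boundary. For $U\subseteq V(G)$, the set $N(U)$ of \emph{neighbors} of $U$ consists of the vertices outside $U$ that have a neighbor in $U$. We say that $U$ is \emph{adjacent} to these vertices. We often use the following without comment: in a $k$-connected graph, a non-empty set that omits at least $k$ vertices has at least $k$ neighbors. A \emph{Kuratowski subgraph} is a subdivision of $K_5$ or $K_{3,3}$.

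We use standard facts about planar graphs \cite{Diestel}. The faces of a $2$-connected plane graph are cycles. A $3$-connected planar graph has a unique embedding in the sphere. Each of its faces is an induced cycle whose deletion leaves a non-empty connected graph, and two faces meet in at most a vertex or an edge. Two vertices are \emph{cofacial} if they lie on a common face.

Let $U$ and $S$ be disjoint vertex sets in a graph $H$. Form $H\langle U,S\rangle$ from $H[U\cup S]$ by deleting the edges inside $S$ and adding a new vertex adjacent to all of $S$. If this graph is planar, then $U$ is \emph{flat over} $S$ (in $H$). Equivalently, $H[U\cup S]-E(H[S])$ can be drawn in a disc with $S$ on the boundary. Two facts are immediate.
\begin{itemize}
\item[(F1)] If $H$ is planar and some connected set disjoint from $U\cup S$ is adjacent to all of $S$, then $U$ is flat over $S$.
\item[(F2)] Let $V(H)$ be partitioned into $U,S,U'$, with $|S|\le3$ and no edge between $U$ and $U'$. If $U$ and $U'$ are flat over $S$, then $H$ is planar. Here $U'$ may be empty.
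\end{itemize}

We need four members of the Petersen family, all of which are non-apex \cite{BM}. Two are $K_6$ and $K_{1,3,3}$; the other two are named as in \cite{JK}. The graph $Y^-$ consists of a triangle, three vertices adjacent to all of the triangle, and a seventh vertex adjacent to those three. The graph $M$ is obtained from $K_{1,3,3}$ by deleting the edges of a triangle and adding a vertex adjacent to its three vertices.

\section{Simple observations}\label{sec:simple}

Call $G$ \emph{critical} if $\delta(G)\ge5$, $G$ is not apex, and $G-e$ is apex for every edge $e$. A vertex $w$ \emph{covers} an edge $f$ if $G-w-f$ is planar. In a critical graph every edge is covered, and never by one of its ends. If $w$ covers $f$, then $f$ lies in every Kuratowski subgraph of $G-w$. So $w$ covers at most four edges at any vertex.

\begin{lemma}\label{forbidden}
A critical graph $G$ has no two disjoint Kuratowski subgraphs. If $G\not\cong K_6$, then none of $K_6$, $K_{1,3,3}$, $Y^-$, $M$ is a minor of $G$.
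\end{lemma}
\begin{proof}
Every proper subgraph of $G$ is apex. The union of two disjoint Kuratowski subgraphs is not apex and has maximum degree at most four, which proves the first claim.

Suppose that a listed graph $\Gamma$ is a minor of $G$. Take disjoint trees representing the vertices of $\Gamma$, together with one edge for each edge of $\Gamma$. This subgraph is not apex, so it is $G$. A tree with two leaves would represent a vertex of degree at least eight. Hence $G\cong\Gamma$, and $\delta(G)\ge5$ gives $G\cong K_6$.
\end{proof}

\begin{lemma}\label{cycletest}
Let $w$ cover $xy$ in a critical graph $G$, and let $C$ be a cycle of $G-w-xy$ containing a path $x,a,y$. Then the neighbors of $a$ other than $w,x,y$ do not all lie in one component of $G-w-C$.
\end{lemma}
\begin{proof}
Otherwise, in an embedding of $G-w-xy$, the edges to these neighbors all lie on one side of $C$. Then $xy$ can be drawn on the other side, next to the path $x,a,y$. So $G-w$ is planar, a contradiction.
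\end{proof}

In a plane graph, a vertex is \emph{inner} if it is not on the outer face. An inner vertex is \emph{rich} if it has degree five and lies on at least four triangular faces.

\begin{lemma}\label{rich}
Let $\delta(G)\ge5$ and let $U$ be a connected set with $|U|\ge2$. Suppose that $G[U]$ is drawn in the plane so that no inner vertex has a neighbor outside $U$. Let $j$ be the number of edges leaving $U$, and let $\ell$ be the length of the outer boundary walk. If $j\le\ell+5$, then $U$ has a rich vertex. If it has only one, then all five faces at that vertex are triangles.
\end{lemma}
\begin{proof}
Give a vertex of degree $k$ in $G[U]$ the charge $1-k/2+\sum 1/|F|$. The sum runs over its corners in bounded faces $F$, and $|F|$ is the length of the boundary walk of $F$. By Euler's formula the total charge is $1$.

Consider a vertex with $m\ge1$ corners in the outer face and $i$ edges leaving $U$. Since $k\ge5-i$, its charge is at most
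\[
1-\frac k2+\frac{k-m}{3}\le\frac{1+i-2m}{6}\le\frac{i-m}{6}.
\]
So the inner vertices have total charge at least $1-(j-\ell)/6\ge1/6$. An inner vertex has positive charge only if it is rich. Its charge is then at most $1/6$, with equality only if all its faces are triangles.
\end{proof}

\begin{lemma}\label{threeconn}
Every critical graph $G$ is $3$-connected.
\end{lemma}
\begin{proof}
Every edge lies in a Kuratowski subgraph, so every block is non-planar. By Lemma~\ref{forbidden}, two different blocks would share a vertex $v$. A Kuratowski subgraph of $G-v$ would then be disjoint from one of them, which is impossible. Thus $G$ is $2$-connected.

Suppose that $S=\{a,b\}$ is a cut. Take Kuratowski subgraphs of $G-a$ and of $G-b$. They intersect, so both lie in $C\cup S$ for a single component $C$ of $G-S$. Let $A$ be another component, and put $H=G[A\cup S]$. Every vertex that covers an edge meeting $A$ lies in $C$.

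If $H$ is non-planar, let $K$ be a Kuratowski subgraph of $H$. If $H$ is planar but $H+ab$ is not, let $K$ be a Kuratowski subgraph of $H+ab$. Otherwise let $K$ be an $ab$-path through $A$. Some edge $f$ meeting $A$ is not in $K$; let $w\in C$ cover it. The first case is now impossible, so $H$ is planar. The graph $G-w-A$ is planar too, and it contains an $ab$-path, since otherwise $G-w$ would be planar. This path can replace $ab$ in $K$, which excludes the second case. In the third case, $(G-w-A)+ab$ is a minor of $G-w-f$. Both it and $H+ab$ are planar, so $G-w$ is planar, a contradiction.
\end{proof}

\section{The two obstructions}\label{sec:two}

Both $K_6$ and $J$ lie within the range of the computations in \cite{Pierce,PPP}. We include a direct verification.

\begin{proposition}\label{examples}
The graphs $K_6$ and $J$ are apex obstructions with connectivity five.
\end{proposition}
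\begin{proof}
This is clear for $K_6$. In $J$, let $a_1a_2a_3$ and $b_1b_2b_3$ be the triangles of the prism, with $a_i$ adjacent to $b_i$, and let $u,v$ be the added vertices. The prism is $3$-connected and cubic, so $J$ has connectivity five. Contracting $\{b_1,b_2,b_3\}$ in $J-u$ gives $K_5$, and $J-a_1$ contains $K_{3,3}$ with sides $\{u,v,b_2\}$ and $\{a_2,b_1,b_3\}$. So $J$ is not apex.

Up to symmetry the edges are $ua_1$, $a_1b_1$ and $a_1a_2$. The graph $J-\{u,a_1,b_1\}$ is a wheel with hub $v$, and $u,a_1,b_1$ attach to three different faces of it. So deleting the edges of the triangle $ua_1b_1$ leaves a planar graph. It follows that deleting or contracting $ua_1$ or $a_1b_1$ leaves an apex graph. Finally, $J-a_1a_2-b_3$ and $J/a_1a_2-b_1$ are bipyramids, which are planar.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a non-apex graph with minimum degree at least five such that $G-e$ is apex for every edge $e$. Then $G$ is isomorphic to $K_6$ or $J$.
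\end{theorem}

The proof has three parts. Theorem~\ref{fiveconn} shows that $G$ is $5$-connected. Theorem~\ref{withK4} shows that $G$ is $K_6$ or $J$ if it contains $K_4$. Theorem~\ref{withoutK4} shows that it does contain $K_4$.

Since apex obstructions have minimum degree at least three \cite[Lemma~1]{JK}, the classification follows.

\begin{corollary}
The $5$-connected apex obstructions are exactly $K_6$ and $J$. Every other apex obstruction has minimum degree three or four.
\end{corollary}

\section{Critical graphs are 5-connected}\label{sec:cuts}

Throughout this section $G$ is critical, and hence $3$-connected.

\subsection{Ends}

An \emph{end} is a non-empty set $U$ with $|N(U)|\le4$ such that every non-empty proper subset of $U$ has more than $|N(U)|$ neighbors. An end is connected and has at least two vertices.

\begin{lemma}\label{ends}
Let $U$ be an end, $S=N(U)$ and $w\in U$. Every component of $U-w$ is adjacent to all of $S$. If $f$ is an edge of $G-w$ meeting $U$, then one of the following holds, where adjacency is taken in $G-w-f$.
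\begin{itemize}
\item[(a)] Some component of $U-w-f$ is adjacent to all of $S$.
\item[(b)] $f=ps$ for some $s\in S$ whose only neighbors in $U$ (in $G$) are $p$ and $w$, and $U-w$ is connected and adjacent to all of $S-s$.
\item[(c)] There are distinct $s,s'\in S$ and two components of $U-w-f$, one adjacent to all of $S-s$ and the other to all of $S-s'$.
\end{itemize}
\end{lemma}
\begin{proof}
A component of $U-w$ has more than $|S|$ neighbors, all in $S\cup\{w\}$. This proves the first claim. Suppose that (a) fails. Then $U-w$ is connected, and (b) holds if $f$ meets $S$. Otherwise deleting $f$ splits $U-w$ into two components. Each has at most two neighbors in $G$ outside $S$, so it misses exactly one vertex of $S$. They miss different vertices, by the first claim.
\end{proof}

In particular, every vertex of $S$ has at least two neighbors in $U$. Also, for every edge $f$ meeting $U$, some connected subset of $U$ is adjacent to all of $S$ in $G-f$: apply the first claim to an endpoint of $f$.

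\subsection{There are no thin sets}

A non-empty connected set $U$ with $3\le|N(U)|\le4$ is \emph{thin} if there are distinct $u,u'\in N(U)$, called its \emph{poles}, such that $U$ is flat over $N(U)-u$ and over $N(U)-u'$. Write $S=N(U)$ and $\overline U=V(G)-U-S$. Since $G-u$ and $G-u'$ are non-planar, (F2) shows that
\begin{equation}\label{farside}
\overline U\text{ is flat over neither }S-u\text{ nor }S-u'.
\end{equation}
In particular $\overline U\ne\varnothing$.

\begin{lemma}\label{thinend}
An inclusion-minimal thin set $U$ is an end.
\end{lemma}
\begin{proof}
Choose a non-empty $U'\subsetneq U$ with $|N(U')|$ minimum; we may take it connected. Suppose that $|N(U')|\le|S|$. There are $|N(U')|$ disjoint paths from $N(U')$ to $S$ in $(U\cup S)-U'$, each meeting $S$ only in its last vertex. Indeed, otherwise Menger's theorem gives a proper subset of $U$ with fewer neighbors than $U'$.

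In the planar graph $G\langle U,S-u\rangle$, take the paths that do not end at $u$ and remove their first vertices. Together with the new vertex they form a connected set. By (F1), $U'$ is flat over $N(U')-s$, where $s$ starts the path ending at $u$. If there is no such path, then $U'$ is flat over $N(U')$. The same holds for $u'$. So $U'$ is thin, a contradiction.
\end{proof}

\begin{lemma}\label{thinK33}
If $U$ is thin with poles $u,u'$, then $G[U\cup\{u,u'\}]$ contains a subdivision of $K_{3,3}$.
\end{lemma}
\begin{proof}
Every non-planar subgraph of $G[U\cup S]$ contains both $u$ and $u'$, by (F2). So if the lemma holds for a minimal thin subset of $U$, then that subset has poles $u,u'$, and the lemma holds for $U$. We may therefore assume that $U$ is minimal, and hence an end.

Put $S_0=S-\{u,u'\}$. Let $R$ be $G[U\cup S_0]$, with the two vertices of $S_0$ made adjacent if $|S_0|=2$. Since $\delta(G)\ge5$, the graph $R$ has at least four vertices.

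\Step{1}{$R$ is planar and $3$-connected, and $U$ is $2$-connected.}
Form $R_u$ from $R$ by adding $u$, adjacent to $S_0$ and to its neighbors in $U$. It is planar, because $U$ is flat over $S-u'$. It is also $3$-connected: a cut of size at most two would separate from the clique $S_0\cup\{u\}$ a proper subset of $U$ with at most three neighbors in $G$.

Suppose that $R$ has a cut $C$ with $|C|\le2$. Then $C\cup\{u\}$ is a $3$-cut of $R_u$, so every component of $R-C$ is adjacent to all of it. By (F1), a component disjoint from $S_0$ is flat over $C\cup\{u\}$, and likewise over $C\cup\{u'\}$. This component is a thin proper subset of $U$, a contradiction.

If $|S_0|=1$, it follows that $U$ is $2$-connected. Suppose that $|S_0|=2$. If $U$ had a cut vertex or only two vertices, then it would contain two disjoint connected sets adjacent to all of $S$. These would give a $K_{3,3}$ minor in $G\langle U,S-u\rangle$. This proves Step~1.

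\medskip
The graph $R$ has a face $F$ containing $S_0$ and the neighbors of $u$ in $U$, and a corresponding face $F'$ for $u'$. Draw $U=R-S_0$ so that its outer face $O$ is the one that contained $S_0$. All vertices of $U$ with a neighbor in $S$ lie on the cycle $O$.

Suppose that $u$ and $u'$ have three common neighbors in $U$. Then $F=F'$. The set $R-F\subseteq U$ is connected and adjacent to every vertex of $F$. This gives a $K_{3,3}$ minor in $G[U\cup\{u,u'\}]$, and hence the required subdivision. So assume that $u$ and $u'$ have at most two common neighbors in $U$. We derive a contradiction.

For $q\in O$ let $j(q)=|N(q)\cap S|$, and put $\sigma=\sum_{q\in O}\max(j(q)-1,0)$.

\Step{2}{$\sigma\le5$, with equality only if $u,u'$ have two common neighbors in $U$.}
We have $\sigma=n_1+n_2+n_3$. Here $n_1$ counts the vertices of $U$ with two neighbors in $S_0$, $n_2$ counts those adjacent both to $S_0$ and to a pole, and $n_3$ counts those adjacent to both poles.

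A vertex counted by $n_1$ forms with $S_0$ a non-separating triangle of $R$, and hence a face. This face is neither $F$ nor $F'$, because each pole has at least two neighbors in $U$. A vertex counted by $n_2$ is an endpoint of one of the paths $F-S_0$ and $F'-S_0$, because faces are induced. If $F=F'$, then $n_1\le1$, $n_2\le2$ and $n_3\le2$. If $F\ne F'$, then $n_1=0$, and a vertex counted by $n_3$ is an endpoint of both paths, so $n_2+n_3\le4$.

\Step{3}{There are a triangle $xay$ in $U$ and a cycle $C$ of $U-xy$ of length at least four containing the path $x,a,y$, such that no vertex outside $U$ covers $xy$.}
Suppose first that an inner vertex $a$ lies on a triangular face $xay$ with $xy\notin E(O)$. Let $\Phi$ be the other face at $xy$, and let $C$ consist of $\Phi-xy$ and the path $x,a,y$. Let $L$ be the cycle bounding the union of the faces at $a$.

If $\Phi$ contained a vertex $q\in L-\{x,y\}$, there would be a closed curve, avoiding the outer region, that meets the drawing only in $a$, $q$ and one point of $xy$. It would enclose a non-empty set of inner vertices with at most three neighbors. This is impossible, since $U$ is an end. So the path $L-\{x,y\}$ avoids $C$. It contains all the other neighbors of $a$, and Lemma~\ref{cycletest} applies.

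Now suppose that there is no such vertex $a$. By Step~2 and Lemma~\ref{rich} there is a rich vertex $p$. In four consecutive triangles at $p$, the edges opposite $p$ form a path in $O$. The three internal vertices of this path have degree three in $U$, so each contributes at least one to $\sigma$. Their only inner neighbor is $p$, so $\sigma\le5$ shows that $p$ is the only rich vertex. By Lemma~\ref{rich}, $U$ is a wheel with hub $p$ and five spokes.

Now $\sigma=5$, every rim vertex has exactly two neighbors in $S$, and two rim vertices $q,q'$ are adjacent to both poles. Label the rim $y_1,\dots,y_5$ so that $q=y_1$ and $q'\in\{y_4,y_5\}$. Take $x=p$, $a=y_1$, $y=y_2$ and $C=py_1y_2y_3$. For every $w\notin U$, the set $\{y_4,y_5,u,u'\}-w$ is connected and contains the other neighbors of $a$. Again Lemma~\ref{cycletest} applies. This proves Step~3.

\medskip
The edge $xy$ is therefore covered by some $w\in U$. One of the two $xy$-paths in $C$ avoids $w$, so $U-w-xy$ is connected. It is adjacent to all of $S$ by Lemma~\ref{ends}. By (F1), $\overline U$ is flat over $S$, contrary to \eqref{farside}.
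\end{proof}

\begin{proposition}\label{nothin}
$G$ has no thin set.
\end{proposition}
\begin{proof}
Let $U$ be a minimal thin set, and let $K$ be a subdivision of $K_{3,3}$ in $G[U\cup\{u,u'\}]$. Fix $p\in U$ and two edges at $p$ that are not in $K$. Each is covered by a vertex of $K$. A pole covers neither, by \eqref{farside}, (F1) and the remark after Lemma~\ref{ends}. So both are covered by vertices of $U$.

Apply Lemma~\ref{ends} and (F1) to both edges. Outcome (a) contradicts \eqref{farside}. If outcome (b) occurs twice, then it involves two different vertices of $S$. So in all cases there are distinct $c,d\in S$ such that $\overline U$ is flat over $S-c$ and over $S-d$. By \eqref{farside}, $S=\{u,u',c,d\}$.

Let $U'$ be a component of $\overline U$. If it misses $c$ or $d$, then it is flat over its three neighbors. It is then thin and $G[U'\cup N(U')]$ is planar, contrary to Lemma~\ref{thinK33}. So $U'$ is thin with poles $c,d$. Lemma~\ref{thinK33} now gives a Kuratowski subgraph disjoint from $K$, contrary to Lemma~\ref{forbidden}.
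\end{proof}

\subsection{There are no 3-cuts or 4-cuts}

\begin{theorem}\label{fiveconn}
Every critical graph is $5$-connected.
\end{theorem}
\begin{proof}
Suppose that $G$ has connectivity $k\in\{3,4\}$. Take two components left by a $k$-cut, and in each choose a minimal non-empty subset with $k$ neighbors. This gives disjoint ends $A$ and $B$ with no edge between them. By Menger's theorem there are disjoint paths $P_1,\dots,P_k$ in $G-A-B$, where $P_i$ runs from $a_i\in N(A)$ to $b_i\in N(B)$. Since $B$ is not thin, we may number them so that $B$ is not flat over $N(B)-b_i$ for any $i\ne1$.

Let $w$ cover an edge $f$ meeting $A$. Recall that in $G-f$ some connected subset of $A$ is adjacent to all of $N(A)$. If $w\notin A\cup B\cup P_1$, then for some $i\ne1$ the vertex $w$ avoids all paths $P_j$ with $j\ne i$. Then (F1) makes $B$ flat over $N(B)-b_i$, a contradiction. If $w\in A$, the same argument excludes every outcome of Lemma~\ref{ends} except (b) with $s=a_1$. Thus
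\begin{equation}\label{whocovers}
w\in P_1\cup B,\quad\text{or $f$ is incident with $a_1$ and }|N(a_1)\cap A|=2.
\end{equation}

\medskip\noindent\textsc{Claim}: \emph{At each vertex of $A$, at most four edges are covered by vertices of $P_1\cup B$.}\smallskip

Suppose first that no vertex of $P_1$ covers an edge meeting $A$. Let $w\in B$ cover such an edge $f$. A component of $B-w$ and the paths $P_i$ show that $G\langle A,N(A)\rangle-f$ is planar. But $G\langle A,N(A)\rangle$ is non-planar, since $A$ is not thin. So all such edges lie in one Kuratowski subgraph of it.

Otherwise let $w_1$ be the vertex of $P_1$ nearest to $a_1$ that covers an edge $f_1$ meeting $A$. Since $B$ is not flat over $N(B)$, there are no $k$ disjoint paths from $N(A)$ to $N(B)$ in $G-A-B-w_1$. So there is a set $S$, with one vertex on each of $P_2,\dots,P_k$, such that $S\cup\{w_1\}$ separates $A$ from $B$. Let $D$ be the component of $G-S-w_1$ containing $B$, and let $D'$ be the union of the other components. Then $D$ contains the part of $P_1$ after $w_1$. Applying (F1) in $G-w_1-f_1$ shows that $D$ is flat over $S$.

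Let $w\in P_1\cup B$, with $w\ne w_1$, cover an edge $f$ meeting $A$. Then $w\in D$. A component of $B-w$ and the final parts of $P_2,\dots,P_k$ form a connected subset of $D-w$ adjacent to all of $S$. So $D'$ is flat over $S$ in $G-f$. By (F2), $w_1$ covers $f$ too. Since $w_1$ covers at most four edges at a vertex, the claim follows.

\medskip
By the claim and \eqref{whocovers}, every vertex of $A$ is adjacent to $a_1$, and $|A|=2$. Write $A=\{p,q\}$. Since $\delta(G)\ge5$, we have $k=4$, and both $p$ and $q$ are adjacent to all of $N(A)$. By \eqref{whocovers}, the edge $pq$ is covered by some $w\in P_1\cup B$. But $p$, $q$ and a component of $B-w$ are each adjacent to $P_2$, $P_3$ and $P_4$. This gives a $K_{3,3}$ minor in $G-w-pq$, a contradiction.
\end{proof}

\section{The two critical graphs that contain $K_4$}\label{sec:K4}

From now on $G$ is critical and $G\not\cong K_6$. So $G$ is $5$-connected, has at least seven vertices, and has none of the minors in Lemma~\ref{forbidden}.

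\begin{lemma}\label{inner}
No edge of a $K_4$ subgraph is covered by a vertex of that subgraph.
\end{lemma}
\begin{proof}
Let $\{a,b,x,y\}$ be a clique in which $a$ covers $xy$. Embed $G-a-xy$, delete $b$, and draw $xy$ where the path $x,b,y$ was. This embeds the $3$-connected graph $R=G-a-b$ with all neighbors of $b$ on the two faces $F_1,F_2$ at $xy$. The paths $L_i=F_i-\{x,y\}$ are disjoint. Since $G-a$ is non-planar, $b$ has a neighbor on each of them. Since $G-b$ is non-planar, $a$ has a neighbor in $R-F_1$ and one in $R-F_2$.

Suppose that $a$ is adjacent to both $L_1$ and $L_2$. Joining these paths in the connected graph $R-x-y$ gives a $K_6$ minor. So $a$ is adjacent to a component $C$ of $R-F_1-F_2$. Since $R-F_1$ and $R-F_2$ are connected, $C$ is adjacent to $L_1$ and $L_2$. The triangle $bxy$, the three sets $\{a\},L_1,L_2$, and $C$ give a $Y^-$ minor, a contradiction.
\end{proof}

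\begin{theorem}\label{withK4}
If a critical graph $G\not\cong K_6$ contains $K_4$, then $G\cong J$.
\end{theorem}
\begin{proof}
Let $K=\{1,2,3,4\}$ be a clique, $Z=V(G)-K$, and $N_k=N(k)\cap Z$ for $k\in K$. Then $|N_k|\ge2$ and $|Z|\ge3$, and every non-empty proper subset of $Z$ has at least five neighbors. There are three \emph{pairings} $ij|kl$ of $K$. A \emph{linkage} for $ij|kl$ consists of an $ij$-path and a disjoint $kl$-path in $G-E(K)$.

\Step{1}{For each pairing there is a vertex of $Z$ that covers both of its edges and lies on all of its linkages.}
Let $w$ cover $ij$. By Lemma~\ref{inner}, $w\in Z$. The triangles $ikl$ and $jkl$ do not separate $G-w-ij$, so they are faces of it. Exchanging the diagonal $kl$ for $ij$ shows that $w$ covers $kl$. Every cycle through $kl$ that avoids $i$ and $j$ separates $i$ from $j$ in this plane graph. So no linkage avoids $w$.

Fix such a vertex for each pairing and call it the \emph{key} of the pairing.

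\Step{2}{The keys are distinct. Let $\pi$ be a pairing and $w',w''$ the keys of the other two. Then either $N_k=\{w',w''\}$ for some $k$, or there is $s\in Z-\{w',w''\}$ such that no component of $Z-\{w',w'',s\}$ has neighbors in both pairs of $\pi$.}
Let $\pi=14|23$. Two disjoint paths from $\{1,4\}$ to $\{2,3\}$ in $G-E(K)$ form a linkage for another pairing, so they contain $w'$ or $w''$. By Menger's theorem some vertex $s$ of $G-E(K)-w'-w''$ meets all paths between these pairs in that graph. A component of $Z-\{w',w'',s\}$ then has at most three neighbors in $K\cup\{s\}$. As $|Z|\ge3$, this forces $w'\ne w''$. If $s\in Z$ we are done. If, say, $s=3$, then a component of $Z-\{w',w''\}$ adjacent to $2$ would have at most four neighbors. So $N_2=\{w',w''\}$.

Call $\pi$ \emph{simple} if the first alternative holds.

\medskip
We use the following observation in the next two steps. Let $w$ be the key of $14|23$, and let $r\in Z-w$ be adjacent to $2$ and $3$. No component of $Z-\{r,w\}$ is adjacent to both $1$ and $4$. Hence
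\begin{equation}\label{comps}
\text{each component of $Z-\{r,w\}$ is adjacent to $r,w,2,3$ and exactly one of $1,4$.}
\end{equation}

\Step{3}{If some $r\in Z$ has three neighbors in $K$, then $G\cong J$.}
Let $r$ be adjacent to $2,3,4$. It is not adjacent to $1$, since a $K_5$ subgraph and a component of the rest would give a $K_6$ minor. Let $w$ be the key of $14|23$. Lemma~\ref{inner}, applied to $\{r,2,3,4\}$, gives $w\ne r$. Some component $C_1$ of $Z-\{r,w\}$ is adjacent to $1$. If a component $C_4$ were adjacent to $4$, then by \eqref{comps} the triangle $234$, the sets $\{1\},\{r\},C_4$, and $C_1\cup\{w\}$ would give a $Y^-$ minor. So $N_4=\{r,w\}$. By symmetry, the edges between $\{2,3,4\}$ and $W=Z-r$ form a matching onto the three keys. If $|W|=3$, then $\delta(G)\ge5$ gives $G\cong J$.

Suppose that $p\in W$ is not a key. For each $q\in W$, every component of $W-q$ has at least five neighbors and so contains at least two keys. Thus $W$ is $2$-connected. If $p$ were adjacent to both $1$ and $r$, then contracting $\{1,p\}$ and $W-p$ would give $K_6$. So $p$ has at least four neighbors in $W$.

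Let $q$ cover an edge $f$ of $W$ at $p$. If $q\in\{1,r\}$, then contracting $W-f$ gives a $K_5$ minor in $G-q-f$. Suppose that $q\in W$. Then some component of $W-q-f$ is adjacent to both $1$ and $r$. This is clear if there is only one component, since $1$ and $r$ each have at least two neighbors in $W$. Otherwise take a component with at most one key and count its neighbors. Again $G-q-f$ has a $K_5$ minor. So $q\in\{2,3,4\}$.

Therefore some $q\in\{2,3,4\}$ covers two edges $f,f'$ at $p$. The graph $G-q$ is $4$-connected and $p$ has degree at least five in it. So $G-q-f-f'$ is $3$-connected and has a unique embedding. Each of $f$ and $f'$ can be added to this embedding. Since they share an endpoint, both can be added together. Thus $G-q$ is planar, a contradiction. This proves Step~3.

\medskip
Assume from now on that no vertex of $Z$ has three neighbors in $K$. We derive a contradiction.

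\Step{4}{A vertex of $Z$ adjacent to $i$ and $j$ is the key of $ij|kl$.}
Suppose that $r$ is adjacent to $2$ and $3$ but is not the key $w$ of $14|23$. Since $r\notin N_1\cup N_4$, there are components $C_1,C_4$ of $Z-\{r,w\}$ adjacent to $1,4$ respectively. By \eqref{comps} they are distinct, and each of the other two pairings has a linkage through them. So the other two keys lie in $C_1\cup C_4$.

Suppose that the key $w'$ of the pairing with pair $\{1,i\}$, where $i\in\{2,3\}$, lies in $C_1$. Every $1i$-path with non-empty interior in $Z-C_4$ contains $w'$. A component of $C_1-w'$ has at least five neighbors among $w',r,w,1,2,3$. So it is adjacent to $r$ or $i$, hence not to $1$, and hence to both $w$ and $i$. No component of $Z-\{r,w\}$ other than $C_1$ is adjacent to $1$, since each is adjacent to $i$. Thus $N_1=\{w,w'\}$. As $w$ is adjacent to $1$, it now follows that $C_1=\{w'\}$ and $wr\notin E(G)$.

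The same argument applies to $C_4$. So each of $C_1$ and $C_4$ consists of one key, and $|Z|=4$. Then $r$ has degree four, a contradiction.

\Step{5}{At least two pairings are simple.}
Suppose that $\pi=14|23$, with key $w$, is not simple. Let $\Sigma=\{w',w'',s\}$ be as in Step~2. Each component of $Z-\Sigma$ is adjacent to all of $\Sigma$ and to both vertices of one pair.

Suppose that no component is adjacent to one of the pairs, say $\{2,3\}$. Then $N_2,N_3\subseteq\Sigma$, and both contain $s$. By Step~4, $s=w$, and $N_2,N_3$ are $\{w,w'\},\{w,w''\}$ in some order. So the other two pairings are simple.

We may therefore assume that there are components $A$ and $B$ adjacent to $\{1,4\}$ and $\{2,3\}$ respectively. One of them, say $A$, contains $w$. Every $14$-path with non-empty interior in $Z-B$ contains $w$. So $A$ is the only component adjacent to $\{1,4\}$. A component of $A-w$ would be adjacent to all of $\Sigma$ and to exactly one of $1,4$, say $1$. Any vertex of $N_4-w$ would then give such a path avoiding $w$. Hence $A=\{w\}$, and $s$ is the only possible non-key in $Z$ adjacent to $w$, $1$ or $4$.

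Suppose that a second pairing, with key $w'$, is not simple. We may assume that it has the same structure, with a vertex $s'$ in place of $s$ and, say, the pair $\{1,2\}$ in place of $\{1,4\}$. Then $Z-\{w,w',w'',s,s'\}$ has no neighbors outside $\{3,w'',s,s'\}$, so it is empty. A vertex of $B$ is not a key and is not adjacent to $w$. It has at most one neighbor in $K$ and at most three in $Z$, a contradiction.

\Step{6}{The final contradiction.}
By Steps~4 and~5 we may assume that $N_2=\{w,a\}$ and $N_3=\{w,b\}$, where $w$ is the key of $14|23$ and $a,b$ are the other keys. After exchanging $1$ and $4$ if necessary, $a$ is the key of $12|34$. Note that $w\notin N_1\cup N_4$.

Embed $G-w-14$, and let $F$ be the face of the $3$-connected graph $G-w-4$ that contains $4$. Then $1\notin F$, since $1$ and $4$ are not cofacial. Also $F$ contains the edge $23$, and $F-\{2,3\}$ is an $ab$-path containing $N_4$. Since $G-4$ is non-planar, $w$ has a neighbor in the connected graph $G-w-4-F$. So there is a path from $2$ through $w$ to $1$ with interior in $Z-F$. There is also a path from $4$ to a vertex of $N_4-a$, and then along $F$ through $b$ to $3$. These paths form a linkage for $12|34$ that avoids $a$, a contradiction.
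\end{proof}

\section{There is no critical graph without $K_4$}\label{sec:noK4}

In this section $G$ is a critical graph with no $K_4$ subgraph. We first find a triangle whose edges can be deleted to leave a planar graph, and then show that no such triangle exists.

\subsection{Edges in two triangles}

Let $v$ cover $xy$, and embed $P=G-v-xy$. The vertices $x$ and $y$ are not cofacial. So they lie in different faces $F_x$ and $F_y$ of the $2$-connected graph $Q=P-x-y$. The cycle $F_x$ is also a face of the $3$-connected graph $G-v-x$, and $F_y$ is a face of $G-v-y$.

A \emph{pinch} is a vertex of $F_x\cap F_y$. Every common neighbor of $x$ and $y$ in $Q$ is a pinch. For two pinches $c,d$ there is a closed curve that meets the drawing exactly in $x,c,y,d$. The vertex sets on its two sides are the \emph{sectors} between $c$ and $d$. Each contains the interior of one $cd$-path of $F_x$ and of one $cd$-path of $F_y$. Every component of a sector is adjacent to all of $v,x,y,c,d$, and so meets $F_x$. Hence a non-empty sector is connected and adjacent to all five of these vertices.

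\begin{lemma}\label{sectors}
Let $d\in Q$ be a common neighbor of $x$ and $y$. Let $c$ be a pinch such that both sectors $A,B$ between $c$ and $d$ are non-empty. Then neither $v$ nor $c$ is a common neighbor of $x$ and $y$.
\end{lemma}
\begin{proof}
We first show that each sector contains a neighbor of $v$ that is not a pinch. Otherwise let $q_1,\dots,q_m$ be the neighbors of $v$ in, say, $A$, in order along $F_x$ from $d$, and put $q_{m+1}=c$. The sectors inside $A$ between $d$ and $q_1$ and between $q_1$ and $q_2$ contain no neighbor of $v$, so they are empty. Then $N(q_1)=\{d,q_2,v,x,y\}$, and $\{d,q_1,x,y\}$ is a clique, a contradiction.

In each case below we define when a sector \emph{serves} $x$, and symmetrically when it serves $y$. The first paragraph shows that each sector serves at least one of $x,y$. We check that each of $x,y$ is served by at least one sector. The sectors can then be named so that $A$ serves $x$ and $B$ serves $y$.

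\Case{1}{$v$ is adjacent to $x$ and $y$.}
Then $vd\notin E(G)$. If $xc\notin E(G)$, let $\Phi$ be the face of $P$ inside $F_x$ that is incident with $x$ and $c$. It avoids $y$. It also avoids $d$, because $x$ has neighbors in both sectors. A sector serves $x$ if $xc\in E(G)$ or if it contains a neighbor of $v$ outside $\Phi$. If no sector served $x$, then all neighbors of $v$ except $y$ would lie on $\Phi$, and $G-y$ would be planar.

We claim that contractions within $A\cup\{x,c\}$ produce the edge $xc$ and a vertex $\alpha$ adjacent to $v,x,y,c,d$. This is clear if $xc\in E(G)$. Otherwise let $L$ be a component of $A-\Phi$ adjacent to $v$. The cycle $\Phi$ is a face of $G-v-y$. It is also a face of $G-v-d$, embedded by drawing $xy$ in place of the path $x,d,y$. So $\Phi$ separates neither of these $3$-connected graphs. The first fact shows that $L$ is adjacent to $d$, and the second that it is adjacent to $y$. Since $L$ has at least five neighbors, it has at least two on the $xc$-path of $\Phi$ through $A$. Contract $L$ to $\alpha$, and contract this path to an edge lying between two such neighbors. This proves the claim.

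Similarly $B$ produces the edge $yc$ and a vertex $\beta$ adjacent to $v,x,y,c,d$. Now $\{x\}$, $\{v,c,d\}$ and $\{y,\alpha,\beta\}$ are the parts of a $K_{1,3,3}$ minor, a contradiction.

\Case{2}{$c$ is adjacent to $x$ and $y$, and Case 1 does not apply.}
A sector serves $x$ if $vx\in E(G)$ or if it contains a neighbor of $v$ outside $F_y$. If no sector served $x$, then $G-y$ would be planar. So let $A$ serve $x$ and $B$ serve $y$. By symmetry we may assume that $vx\notin E(G)$.

Let $\alpha=A\cap F_y$, and let $s$ be a component of $A-F_y$ adjacent to $v$. It is adjacent to $\alpha$. It is also adjacent to $x$, since $G-v-y-F_y$ is connected. If $vy\in E(G)$, put $\beta=B$ and $t=\{v\}$. Otherwise put $\beta=B\cap F_x$, and let $t$ consist of $v$ and a component of $B-F_x$ adjacent to $v$. In either case $t$ is adjacent to $y$, $\beta$ and $s$. Contracting $\alpha,\beta,s,t$ gives the edges
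\[
xc,\ xd,\ xs,\quad \alpha c,\ \alpha d,\ \alpha s,\quad \beta c,\ \beta d,\quad
yx,\ y\alpha,\ yc,\ yd,\quad ty,\ t\beta,\ ts.
\]
They form $M$, obtained from the $K_{1,3,3}$ with parts $\{y\},\{x,\alpha,\beta\},\{c,d,s\}$ by replacing the triangle $y\beta s$. This is a contradiction.
\end{proof}

\begin{corollary}\label{twotriangles}
Let an edge $xy$ lie in two triangles $xya$ and $xyb$, and let $v$ cover $xy$. Then $v\in\{a,b\}$, and $G-\{v,x,y\}$ is $3$-connected. In particular, no edge lies in three triangles.
\end{corollary}
\begin{proof}
If $v\notin\{a,b\}$, then $a$ and $b$ are non-adjacent pinches. Both sectors between them are non-empty, contrary to Lemma~\ref{sectors}. So we may assume that $v=a$.

Suppose that $Q$ has a $2$-cut $\{c,c'\}$. Each component of $Q-\{c,c'\}$ is adjacent to $x$ and $y$, and so meets $F_x$ and $F_y$. Thus $c$ and $c'$ are pinches with two non-empty sectors. By Lemma~\ref{sectors}, $b\notin\{c,c'\}$. The sector containing $b$ contains another vertex, since $b$ is not adjacent to $v$. So both sectors between $b$ and one of $c,c'$ are non-empty, again contrary to Lemma~\ref{sectors}.

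Finally, if $x$ and $y$ had three common neighbors, then $v$ would belong to every pair of them, which is impossible.
\end{proof}

\subsection{A planarizing triangle exists}

A triangle $T$ is \emph{planarizing} if $Q=G-T$ is planar and $3$-connected and has three distinct faces $F_t$, for $t\in T$, such that $F_t$ contains the neighbors of $t$ in $Q$. In that case $G-E(T)$ is planar and $3$-connected.

A \emph{fan} at a vertex $x$ is a sequence of four triangles $xy_iy_{i+1}$, for $1\le i\le4$, where $y_1,\dots,y_5$ are distinct except that possibly $y_1=y_5$.

\begin{lemma}\label{fan}
Every fan contains a planarizing triangle.
\end{lemma}
\begin{proof}
By Corollary~\ref{twotriangles} and symmetry, we may assume that $y_2$ covers $xy_3$. If $y_3$ covers $xy_2$, put $(y,z)=(y_3,y_2)$. Otherwise $y_1$ covers $xy_2$, and we put $(y,z)=(y_2,y_1)$. In both cases $T=xyz$ belongs to the fan, $xy$ lies in two triangles, $z$ covers $xy$, and $y$ covers an edge at $x$.

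By Corollary~\ref{twotriangles}, $Q=G-T$ is $3$-connected, and the neighbors of $x$ and $y$ lie on distinct faces $F_x$ and $F_y$. Since $G-x-y$ is planar, the neighbors of $z$ in $Q$ lie on a face $F_z$.

Suppose that $F_z=F_x$. Then $G[F_x\cup\{x,z\}]$ is non-planar. Indeed, an embedding of it would have $x$ and $z$ on one side of $F_x$, and would extend to $G-y$. The vertex $y$ has at least three neighbors on $F_y$, so it has one outside $F_x$. Hence $\{y\}\cup(Q-F_x)$ is connected, and it is adjacent to every vertex of $F_x\cup\{x,z\}$. This gives a $K_6$ or $K_{1,3,3}$ minor, a contradiction. So $F_z\ne F_x$, and similarly $F_z\ne F_y$.
\end{proof}

\begin{lemma}\label{fanexists}
$G$ has a fan.
\end{lemma}
\begin{proof}
Suppose not. Among the vertices that cover an edge, choose $v$ with least degree $d$, and let it cover $e$. Embed the $3$-connected graph $P=G-v-e$. Give a vertex of degree $k$ in $P$ the charge $1-k/2+\sum1/|F|$, summed over all its faces. The total charge is $2$.

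If the vertex lies on $t$ triangular faces, then its charge is at most $1-k/4+t/12$. There is no fan and no $K_4$, so $t\le k-1$ when $k\le4$, and $t\le k-2$ when $k\ge5$. The charge is therefore at most $(5-k)/6+1/12$ in the first case and $(5-k)/6$ in the second. So a vertex $q$ that loses $m$ edges in passing from $G$ to $P$ has charge at most
\[
\frac{5-d_G(q)}{6}+\frac m4.
\]
The numbers $m$ sum to $d+2$. At least two vertices are needed to cover the edges at $v$, and each has degree at least $d$. Since $d\ge5$, the total charge is at most $(d+2)/4-(d-5)/3\le7/4$, a contradiction.
\end{proof}

\subsection{The final contradiction}

\begin{theorem}\label{withoutK4}
Every critical graph contains $K_4$.
\end{theorem}
\begin{proof}
Otherwise Lemmas~\ref{fan} and~\ref{fanexists} give a planarizing triangle $T=xyz$. Let $Q=G-T$, and embed $P=G-E(T)$ with each $t\in T$ inside $F_t$. No vertex lies on all of $F_x,F_y,F_z$. Indeed, deleting such a vertex would put $x,y,z$ on one face, and $G$ would be apex.

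The vertex $x$ has at least three neighbors in $Q$, and no three of them form a triangle. So we can choose one of them, $p$, such that the others are not just two adjacent vertices. The others then lie together on no face of $Q$ except $F_x$. It follows that
\begin{equation}\label{notyz}
\text{neither $y$ nor $z$ covers $xp$,}
\end{equation}
because in an embedding of $G-y-xp$, say, the adjacent vertices $x$ and $z$ would lie in the same face of $Q$. Let $w\in Q$ cover $xp$, and put $G'=G-w-xp$. Choose $t\in T$ with $w\notin F_t$, and write $F=F_t$. Let $D$ be the component of $G'-F-t$ containing $T-t$.

\Step{1}{The set $D\cup\{w\}$ is connected in $P-xp$.}
The set $D$ consists of $T-t$ and some components of $Q-F-w$. Each such component is adjacent to $w$, since $Q-F$ is connected. Each vertex of $T-t$ has an edge other than $xp$ to $Q-F$, and this edge ends in $D\cup\{w\}$.

\Step{2}{After possibly exchanging $y$ and $z$, we have $t=y$, and there is a connected set $U\subseteq Q$ with $|U|\ge2$ and $N(U)=\{x,y,c,d,w\}$. Here $c,d\in F$ are adjacent to $D$, the set $U$ is disjoint from $D$, and $xp$ is the only edge from $x$ to $U$.}
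The neighbors of $t$ in $G'$ divide $F$ into paths, which we call segments. Since $G'$ is planar and $D$ is adjacent to $t$, all neighbors of $D$ on $F$ in $G'$ lie in one segment $I$. There is at least one, since otherwise $N_G(D)\subseteq\{t,w,p\}$. Also $F-I\ne\varnothing$, because in $G'$ the vertex $t$ has at least three neighbors on $F$, or two non-adjacent ones.

Let $c$ and $d$ be the first and last neighbors of $D$ on $I$ in $G'$, and let $I'$ be the $cd$-subpath of $I$. Let $U$ be the component of $G'-\{t,c,d\}$ containing $F-I'$. If $c\ne d$, then Step~1 gives a $cd$-path in $P$ with interior in $D\cup\{w\}$. By planarity of $P$, no component of $G'-F-t$ other than $D$ is adjacent both to $F-I'$ and to the interior of $I'$. Also $F$ has no chords, and $D$ has no neighbor in $F-I'$ in $G'$. Hence $U$ is disjoint from $D\cup I'$.

It follows that every edge of $G$ leaving $U$ ends in $\{t,c,d,w\}$ or is $xp$. Since $G$ is $5$-connected, $t\ne x$, $c\ne d$, $p\in U$ and $N(U)=\{x,t,c,d,w\}$. We may assume that $t=y$. If $U=\{p\}$, then $F-I'=\{p\}$, so $I'=I$. The edge $yp$ would then lie in triangles with $x$, $c$ and $d$, contrary to Corollary~\ref{twotriangles}.

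\Step{3}{$U$ is flat over $\{y,c,d,w\}$ and has a rich vertex.}
Form a plane graph $P^+$ from $P$ by adding $yc$ and $yd$ inside $F$ if they are absent. By Step~1, all five neighbors of $U$ lie in one component of $P^+-U$. So all of $P^+-U$ lies in one face of $G[U]$, which we take as the outer face.

For each $s\in\{y,c,d,w\}$, the other three of these vertices lie in one component of $P^+-U-s$. So, in the cyclic order of the edges from $U$ to $\{y,c,d,w\}$, those ending at $s$ are consecutive. This proves flatness.

Two edges that leave $U$ at the same corner of the outer walk end at different vertices. Ignoring $xp$, the outer endpoint changes only four times as we go around $U$. So if the outer walk has length $\ell$, then at most $\ell+4$ edges other than $xp$ leave $U$. Lemma~\ref{rich} gives a rich vertex $r$.

\Step{4}{The vertex $y$ covers $xp$.}
Four consecutive triangular faces at $r$ form a fan. By Lemma~\ref{fan} one of them, $T'$, is planarizing. The faces at $r$ are faces of the $3$-connected graph $P$, so their union is bounded by a cycle in $U$. The triangle $T'$ uses one edge of this cycle and two of the five edges at $r$. Hence $U-E(T')$ is connected.

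Apply (F1) in the planar graph $G-E(T')$. It shows that $V(G)-U-\{y,c,d,w\}$ is flat over $\{c,d,w\}$. So is $U$, by Step~3. The only edge between these two sets is $xp$. By (F2), $G-y-xp$ is planar, contrary to \eqref{notyz}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{A subdivision interpretation}\label{sec:top}

Apex graphs can also be described by forbidden subdivisions. The graphs to be forbidden are the non-apex graphs that are minimal under taking subgraphs and suppressing vertices of degree two. Every apex obstruction is one of them, but they are not required to be minimal under contraction. Theorem~\ref{main} uses only edge deletion, so it applies to this list as well.

\begin{corollary}
Every topologically minimal non-apex graph other than $K_6$ and $J$ has a vertex of degree at most four.
\end{corollary}

The hypothesis $\delta\ge5$ is what supplies the triangles in Lemmas~\ref{rich} and~\ref{fanexists}, and our argument does not extend to minimum degree four. The obstructions that remain to be classified have connectivity three or four and a vertex of degree three or four.

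\begin{thebibliography}{10}

\bibitem{BM} J.~Barsotti and T.~W. Mattman, Graphs on 21 edges that are not 2-apex, \emph{Involve} 9 (2016), 591--621.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{JK} A.~S. Jobson and A.~E. K\'ezdy, All minor-minimal apex obstructions with connectivity two, \emph{Electron. J. Combin.} 28(1) (2021), \#P1.23; arXiv:1808.05940.

\bibitem{Jorgensen} L.~K. J{\o}rgensen, Some maximal graphs that are not contractible to $K_6$, technical report, Aalborg University, 1989.

\bibitem{Lipton} M.~Lipton, E.~Mackall, T.~W. Mattman, M.~Pierce, S.~Robinson, J.~Thomas and I.~Weinschelbaum, Six variations on a theme: almost planar graphs, \emph{Involve} 11 (2018), 413--448.

\bibitem{NPP} R.~Naimi, A.~Pavelescu and E.~Pavelescu, New bounds on maximal linkless graphs, arXiv:2007.10522.

\bibitem{PPP} A.~Pavelescu, E.~Pavelescu and M.~Potter, New minor minimal non-apex graphs, arXiv:2604.03433 (2026).

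\bibitem{Pierce} M.~Pierce, Searching for and classifying the finite set of minor-minimal non-apex graphs, honors thesis, California State University, Chico, 2014.

\bibitem{RS} N.~Robertson and P.~D. Seymour, Graph minors. XX. Wagner's conjecture, \emph{J. Combin. Theory Ser. B} 92 (2004), 325--357.

\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas, Hadwiger's conjecture for $K_6$-free graphs, \emph{Combinatorica} 13 (1993), 279--361.

\end{thebibliography}

\end{document}
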